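\documentclass{amsart}
\usepackage{amssymb,latexsym}

\def\a{{\mathbf a}}
\def\b{{\beta}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\O{{\mathcal O}}
\def\reg{\operatorname{reg}}
\def\Tor{\operatorname{Tor}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Linear bounds for Betti numbers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field and let $C\subset \PP^n_K$ be a geometrically integral curve of degree $d$. We prove that for fixed $n$ all Betti numbers of $C$ are bounded by a linear function of $d$, however far $C$ is from being arithmetically Cohen--Macaulay. The same bound holds for every finite subscheme of $C$ and for every curve on the cone over $C$. It follows that the Betti numbers of the affine monomial curve $t\mapsto (t^{a_0},\dots,t^{a_n})$ are at most linear in the width $a_n-a_0$. The main step shows that, for a projective variety of any dimension, the length of a general artinian reduction is at most linear in the degree. We also bound the Betti numbers of all surfaces by a multiple of $d^2$, and those of toric varieties, and of smooth varieties in characteristic zero, by a multiple of $d^{\dim X}$. These orders of growth are best possible.
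\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a field, let $S=K[x_0,\dots,x_n]$ with $n\ge 2$, and let $\m=(x_0,\dots,x_n)$. For a graded quotient $B$ of $S$, or a quotient $B$ of $S_\m$, write
$$\b_i(B)=\dim_K\Tor_i^S(B,K).$$
Thus $\b_1(B)$ is the minimal number of equations of $B$. For a sequence of positive integers $\a=(a_0<\dots<a_n)$, let $K[\a]=K[t^{a_0},\dots,t^{a_n}]$ be the coordinate ring of the corresponding monomial curve. The number $w=a_n-a_0$ is its \emph{width}.

Vu \cite{V} proved the conjecture of Herzog and Srinivasan that the Betti numbers of $K[\a+j]$, where $\a+j=(a_0+j,\dots,a_n+j)$, are eventually periodic in $j$. Hence the Betti numbers of a monomial curve are bounded in terms of its width, although they are not bounded in terms of $n$ \cite{B}. The geometric reason is that all members of the shifted family lie on one surface, the cone over a projective curve of degree at most $w$. This suggests the following question.

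\begin{Question}\label{Q}
How fast can the Betti numbers of a monomial curve grow with its width? More generally, how fast can the Betti numbers of a curve in $\PP^n$, and of the curves on its cone, grow with its degree?
\end{Question}

Herzog and Stamate \cite{HS} conjectured that $\b_1(K[\a])\le\binom{w+1}{2}$. Caviglia, Moscariello and Sammartano \cite{CMS} extended the conjecture to $\b_i(K[\a])\le i\binom{w+1}{i+1}$. They proved it for four generators when $w\ge 40$, and they proved the general bound $\binom{w}{i}(3e)^{\sqrt{2w}}$; see also \cite{MS}.

For projective curves, the degrees of the syzygies are bounded sharply by Gruson, Lazarsfeld and Peskine \cite{GLP}. Their number is bounded sharply in the arithmetically Cohen--Macaulay case \cite{ERV,Va}. Without that hypothesis there are bounds involving the deficiency module, such as the extensions of Dubreil's theorem in \cite[Chapter 2]{Mi} and the bounds by extended degrees in \cite{DGV}. There are also very large bounds depending on the degree alone \cite{CCMPV}. We know of no earlier bound that is linear in the degree for all curves in $\PP^n$.

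In this paper we determine the order of growth in both parts of Question \ref{Q} for every fixed $n$. Varieties and curves are always geometrically integral, and logarithms are natural. Put
$$\gamma_n=n(n-1)\bigl(7+\log(n-1)\bigr).$$

\begin{Theorem}\label{main}
Let $R$ be the homogeneous coordinate ring of a curve of degree $d$ in $\PP^n$. Then
$$\b_i(R)\le \binom ni\gamma_n\, d\quad\text{for all } i.$$
The same bound holds for every quotient of $R_\m$ of positive depth.
\end{Theorem}

The second statement applies to any finite subscheme of the curve, whatever its length, and to any curve on the cone, whatever its multiplicity. In particular it applies to monomial curves.

\begin{Theorem}\label{width}
Let $\a=(a_0<\dots<a_n)$ have width $w$. Then
$$\b_i(K[\a])\le\binom ni\gamma_n\, w\quad\text{for all } i.$$
\end{Theorem}

So for fixed $n$ the true order of $\b_i$ is $w$, where the conjectured bounds above have order $w^{i+1}$. Neither theorem can be improved beyond the constant: for every $n\ge3$ there are examples in which $\b_1,\dots,\b_n$ all grow linearly (Proposition \ref{sharp}). They are built from the following classical curves.

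\begin{Example}\label{Ex1}
Let $d\ge4$. The curve $(s^d:s^{d-1}t:st^{d-1}:t^d)$ in $\PP^3$ has the Betti table
\begin{center}
\begin{tabular}{c|cccc}
 & $0$ & $1$ & $2$ & $3$\\ \hline
$0$ & $1$ & $-$ & $-$ & $-$\\
$1$ & $-$ & $1$ & $-$ & $-$\\
$d-2$ & $-$ & $d-1$ & $2d-4$ & $d-3$
\end{tabular}
\end{center}
where column $i$ and row $k$ record $\dim_K\Tor_i^S(R,K)_{i+k}$, and the omitted rows are zero. Its deficiency module has length $\binom{d-1}{3}$. Hence an estimate through the length of that module cannot give Theorem \ref{main}.
\end{Example}

We deduce Theorem \ref{main} from a result valid in every dimension. The quotient of a graded ring by a linear system of parameters has length at least the degree, with equality exactly in the Cohen--Macaulay case. For domains and general parameters we prove the opposite inequality up to a constant.

\begin{Theorem}\label{key}
Let $R$ be the homogeneous coordinate ring of a variety in $\PP^n$ of dimension $r\ge1$, codimension $c\ge1$ and degree $d$. If $K$ is infinite and $\ell_0,\dots,\ell_r$ are general linear forms, then
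$$\dim_K R/(\ell_0,\dots,\ell_r)\le c\binom nr\bigl(r+6+\log(cr)\bigr)\,d.$$
\end{Theorem}

No hypothesis on the singularities is needed. By contrast, the regularity of a variety is not bounded by any polynomial in its degree when $n$ is allowed to vary \cite{MP}.

Let us outline the proof. Write $h(k)$ for the Hilbert function of $R/(\ell_0,\dots,\ell_r)$. Green's hyperplane restriction theorem gives $h(k)=O(d/k)$, which is not summable. We improve this estimate on both sides of a threshold $\sigma$, the least degree in which forms separate the points of the generic zero-dimensional linear section.

Below $\sigma$, an addition theorem for field extensions gives $h(k)=O(d/\sigma)$. Above $\sigma$, we construct a nonzero Jacobian determinant $G$ of degree $O(\sigma)$. By the theorem of Lipman and Sathaye, the multiples of $G$ vanish in the artinian reduction after a few more degrees. We may therefore apply Green's theorem to $R/(G)$, and then the terms behave on average like $d\sigma/k^2$. Each of the two ranges contributes $O(d)$.

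The idea of controlling the syzygies of a monomial curve by the length of a hyperplane section, starting from a bound on a Hilbert function, is taken from \cite{CMS}. The other sources are named where they are used.

In higher dimension we obtain the following.

\begin{Theorem}\label{higher}
For each $n$ there is a constant $C_n$ with the following property. Let $R$ be the homogeneous coordinate ring of a variety $X\subset\PP^n$ of dimension $r\ge1$ and degree $d$. Assume that $r\le2$, or that $X$ is toric (not necessarily normal), or that $X$ is smooth and $K$ has characteristic zero. Then $\b_i(R)\le C_nd^{\,r}$ for all $i$.
\end{Theorem}

The exponent $r$ is attained by smooth toric varieties (Proposition \ref{sharpr}). The case $r=2$ covers singular surfaces, for which the Eisenbud--Goto regularity bound is now known to fail (see the introduction of \cite{CH}). We do not treat arbitrary singular varieties of dimension at least three. We also do not treat tangent cones of monomial curves, and the dependence of our constants on $n$ is not optimized.

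Section \ref{notation} fixes notation and states the results that we quote. Section \ref{growth} estimates the Hilbert function below $\sigma$. Section \ref{jacobian} constructs $G$ and proves Theorem \ref{key}. Section \ref{proj} contains the proofs of Theorems \ref{main} and \ref{higher}. In Section \ref{affine} we return to monomial curves, prove Theorem \ref{width}, and show that the linear bounds are sharp.

\section{Preliminaries}\label{notation}
Betti numbers and depth do not change under extension of the field, and neither does the length of a general artinian reduction. We therefore assume that $K$ is algebraically closed. The theorems are clear for linear spaces, so we assume $d\ge2$. We keep the following notation through Section \ref{proj}.
\begin{itemize}
\item $X\subset\PP^n$ is a variety of dimension $r\ge1$, codimension $c\ge1$ and degree $d$. Its coordinate ring is $R=S/I$, and $H(k)=\dim_KR_k$.
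\item The coordinates are general. Hence $R$ is finite over $A=K[x_0,\dots,x_r]$, and the fraction field $L$ of $R$ is separable of degree $d$ over the fraction field $F$ of $A$. The remaining variables are called $y_1,\dots,y_c$.
\item $\pi:F[y_1,\dots,y_c]\to L$ is the natural surjection, and $W_k$ is the space of polynomials over $F$ of degree at most $k$ in $y_1,\dots,y_c$.
\item $V_k=\pi(W_k)$ is the $F$-span of $R_k$ in $L$, and $\rho(k)=\dim_FV_k$. We have $1\in V_k$ and $V_kV_l=V_{k+l}$, where a product of subspaces means the span of the products.
\item $\sigma$ is the least $k$ with $V_k=L$. Since $d\ge2$, we have $\sigma\ge1$.
\end{itemize}

We quote three theorems. The first is due to Green \cite{G}; see \cite[Theorem 4.2.12]{BH1}. We state its bound in terms of monomials.

\begin{Theorem}\label{green}
Let $B$ be a graded quotient of $S$ and let $k\ge1$. Let $U$ consist of the $\dim_KB_k$ smallest monomials of degree $k$ in the lexicographic order with $x_0>\dots>x_n$. For a general linear form $\ell$, the dimension of $(B/\ell B)_k$ is at most the number of elements of $U$ not divisible by $x_n$.
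\end{Theorem}

The second is the analogue of Kneser's addition theorem proved by Hou, Leung and Xiang \cite{HLX}.

\begin{Theorem}\label{kneser}
Let $E\subset L$ be a finite separable field extension and let $U,V\subset L$ be nonzero $E$-subspaces. Let $E'=\{z\in L: zUV\subset UV\}$. Then
$$\dim_EUV\ge\dim_EU+\dim_EV-\dim_EE'.$$
\end{Theorem}

The third is a case of the Jacobian theorem of Lipman and Sathaye \cite[Theorem 2]{LS}; see \cite[Theorem 12.3.10]{HuS}.

\begin{Theorem}\label{LS}
Let $P$ be a polynomial ring over $K$. Let $T=P[z_1,\dots,z_N]/\mathfrak q$ be a domain containing $P$, whose fraction field is finite and separable over that of $P$. Let $\overline T$ be the normalization of $T$. If $g_1,\dots,g_N\in\mathfrak q$, then
$$\det(\partial g_i/\partial z_l)\cdot\overline T\subset T.$$
\end{Theorem}

We use Green's theorem in the following known linear form (compare \cite{HP}), for which we include a proof.

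\begin{Lemma}\label{scaled}
Let $B$ be a graded quotient of $S$, let $1\le s\le n$ and let $k\ge0$. For general linear forms $\ell_0,\dots,\ell_{s-1}$,
$$\dim_K\bigl(B/(\ell_0,\dots,\ell_{s-1})\bigr)_k\le\dim_KB_k\cdot\prod_{i=0}^{s-1}\frac{n-i}{k+n-i}.$$
\end{Lemma}
\begin{proof}
We may assume $k\ge1$. By induction and semicontinuity it is enough to treat $s=1$. Let $U$ be as in Theorem \ref{green}, and let $U'$ be the set of its elements not divisible by $x_n$.

Suppose that $u\in U'$, $i<n$, $e\ge1$ and $x_i^e$ divides $u$. Then $u(x_n/x_i)^e$ belongs to $U\setminus U'$. There are $k|U'|$ such triples $(u,i,e)$, and a triple is determined by its image together with $i$. Hence $k|U'|\le n(|U|-|U'|)$, that is, $|U'|\le\frac{n}{k+n}|U|$.
\end{proof}

Finally, we record how Betti numbers behave under two linear sections. Let $B$ be a graded quotient of $S$ or a quotient of $S_\m$. Let $\ell_0,\ell_1$ be independent linear forms such that $\ell_0$ is a nonzerodivisor on $B$. Put
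\begin{equation}\label{sections}
B'=B/\ell_0B,\qquad B''=B'/\ell_1B',\qquad Z=0:_{B'}\ell_1,\qquad \bar S=S/(\ell_0,\ell_1).
\end{equation}
The Koszul complex of $\ell_1$ on $B'$ has $H_0=B''$ and $H_1=Z(-1)$. Tensoring it with the Koszul complex on the other $n-1$ variables gives exact sequences
\begin{equation}\label{tor}
\Tor^{\bar S}_{i-1}(Z(-1),K)\longrightarrow\Tor_i^S(B,K)\longrightarrow\Tor_i^{\bar S}(B'',K).
\end{equation}
For an $\bar S$-module $M$, the space $\Tor^{\bar S}_i(M,K)$ is a subquotient of $\bigwedge^iK^{n-1}\otimes M$. Hence
\begin{equation}\label{koszul}
\dim_K\Tor^{\bar S}_i(M,K)\le\binom{n-1}{i}\dim_KM,
\end{equation}
and in the graded case the same holds with $\Tor^{\bar S}_i(M,K)_{i+k}$ and $M_k$. In the graded case we also have exact sequences $0\to Z_k\to B'_k\to B'_{k+1}\to B''_{k+1}\to0$. Adding their dimensions gives
\begin{equation}\label{telescope}
\sum_{k=0}^{N}\dim_KZ_k=\sum_{k=0}^{N+1}\dim_KB''_k-\dim_KB'_{N+1}\quad\text{for all }N\ge0.
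\end{equation}

\section{Growth of the Hilbert function}\label{growth}
This section bounds $H(k)$ by $\rho(k)$, and then $\rho(k)$ by $\sigma$. The first lemma refines the bound $H(k)\le d\binom{k+r}{r}$ of Chardin \cite{Ch}.

\begin{Lemma}\label{hilb}
For all $k\ge0$ we have $H(k)\le\rho(k)\binom{k+r}{r}$.
\end{Lemma}
\begin{proof}
Let $A'=A/(x_0-1)=K[x_1,\dots,x_r]$ and $R'=R/(x_0-1)$. Then $R'$ is a domain which is finite of rank $d$ over $A'$, and $R_k$ embeds in $R'$. The $A'$-submodule $M\subset R'$ generated by $R_k$ has rank $\rho(k)$. Choose a maximal ideal $\n$ of $A'$ at which both $R'$ and $M$ are free. Then
$$\dim_KM/\n^{k+1}M=\rho(k)\binom{k+r}{r},$$
so it suffices to show that $R_k\cap\n^{k+1}M=0$.

Let $g$ lie in this intersection. Multiplication by $g$ on $R'_\n$ has a matrix with entries in $\n^{k+1}A'_\n$. So the norm of $g$ vanishes at $\n$ to order at least $d(k+1)$.

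On the other hand, the norm of $g\in R_k$ from $L$ to $F$ lies in $A$, because $A$ is normal. Computing it in a basis of homogeneous elements shows that it is a form of degree $dk$. After setting $x_0=1$ it has degree at most $dk<d(k+1)$. Therefore the norm is zero, and $g=0$.
\end{proof}

The next lemma plays the role of Castelnuovo's estimate for points in uniform position. Theorem \ref{kneser} makes it valid in every characteristic.

\begin{Lemma}\label{rank}
For all $k\ge1$ we have $\rho(k)\le 2dk/\sigma$.
\end{Lemma}
\begin{proof}
This is clear if $k\ge\sigma$. Suppose $k<\sigma$ and let $t=\lceil\sigma/k\rceil-1$. Then $t\ge1$ and $tk<\sigma$, so $V_{tk}\ne L$. Let
$$E=\{z\in L: zV_{tk}\subset V_{tk}\}.$$
This is a field containing $F$. It is contained in $V_{tk}$, so $E\ne L$.

Put $U=EV_k$ and $b=\dim_EU$. The space $V_k$ contains $1$ and generates the field $L$ over $F$, so $b\ge2$. We have $U^t=V_{tk}$. For $1\le s\le t$, an element that stabilizes $U^s$ also stabilizes $U^t$, so the stabilizer of $U^s$ is $E$. Theorem \ref{kneser} gives $\dim_EU^s\ge\dim_EU^{s-1}+b-1$ for $2\le s\le t$. Hence
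$$[L:E]\ge\dim_EU^t\ge t(b-1)+1\ge\frac{(t+1)b}{2}.$$
Multiply by $[E:F]$. Since $b\,[E:F]\ge\rho(k)$ and $t+1\ge\sigma/k$, we obtain $d\ge\sigma\rho(k)/2k$.
\end{proof}

\section{Jacobians and general artinian reductions}\label{jacobian}
In this section we prove Theorem \ref{key}. We first show that the equations of degree $O(\sigma)$ already generate $I$ at the generic point of $X$. Results of this kind go back to Chardin and Philippon \cite{CP}. The form that we need follows from a dimension count.

\begin{Lemma}\label{smallG}
Let $m=2r(2\sigma+1)$. There are forms $f_1,\dots,f_c\in I_m$ such that
$$G=\det(\partial f_i/\partial y_l)\notin I.$$
\end{Lemma}
\begin{proof}
Assume not. Then the vectors $\bigl(\pi(\partial f/\partial y_l)\bigr)_l$ with $f\in I_m$ do not span $L^c$. So there is a nonzero $\xi\in L^c$ such that the $F$-linear derivation
$$\delta:F[y_1,\dots,y_c]\to L,\qquad\delta(f)=\sum_l\xi_l\,\pi(\partial f/\partial y_l),$$
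vanishes on $I_m$. Let $\p=\ker\pi$. Since $L$ is separable over $F$, it has no nonzero $F$-derivation. Therefore $\delta(\p)\ne0$.

Each monomial of degree $\sigma+1$ in the $y_l$ is congruent modulo $\p$ to an element of $W_\sigma$. These congruences reduce every polynomial to one in $W_\sigma$. It follows that $\p$ is generated by $\p\cap W_{\sigma+1}$. Since $\delta(gf)=\pi(g)\delta(f)$ for $f\in\p$, there is an $f\in\p\cap W_{\sigma+1}$ with $\delta(f)\ne0$.

Consider the $F$-linear map $\Phi=(\pi,\delta):F[y_1,\dots,y_c]\to L\oplus L$. It sends $fW_\sigma$ onto $0\oplus L$, and its first component sends $W_\sigma$ onto $L$. Thus $\Phi(W_{2\sigma+1})=L\oplus L$. Choose monomials $u_1,\dots,u_{2d}$ in the $y_l$, of degree at most $2\sigma+1$, whose images are linearly independent over $F$. Multiply each $u_i$ by all monomials of $A$ of degree $m-\deg u_i$. The resulting elements of $S_m$ have images that are linearly independent over $K$. As $\Phi$ vanishes on $I_m$, Lemma \ref{hilb} gives
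$$2d\binom{m-2\sigma-1+r}{r}\le\dim_K\Phi(S_m)\le H(m)\le d\binom{m+r}{r}.$$
However,
$$\binom{m-2\sigma-1+r}{r}\Big/\binom{m+r}{r}=\prod_{i=1}^r\Bigl(1-\frac{2\sigma+1}{m+i}\Bigr)\ge1-\frac{r(2\sigma+1)}{m+1}>\frac12,$$
a contradiction.
\end{proof}

Fix $G$ as in Lemma \ref{smallG}. The next lemma is a Brian\c con--Skoda theorem with a Jacobian multiplier, in the manner of \cite{LS} and \cite{HH}. The point is that one $G$ works for all systems of parameters, so that the parameters can be chosen general after $G$ is fixed.

\begin{Lemma}\label{kills}
Let $Q=(\ell_0,\dots,\ell_r)R$ be generated by a linear system of parameters. Then $GR_k\subset Q$ for all $k\ge r+2$.
\end{Lemma}
\begin{proof}
Let $u$ be a new variable and consider the extended Rees algebra
$$T=R[u,\ell_0/u,\dots,\ell_r/u]\subset R[u,u^{-1}].$$
It is a domain containing $P=A[u]$, and its fraction field $L(u)$ is finite and separable over $F(u)$. Present $T$ as a quotient of $P[y_1,\dots,y_c,z_0,\dots,z_r]$ by sending $z_i$ to $\ell_i/u$. The kernel contains
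$$f_1,\dots,f_c,\quad uz_0-\ell_0,\dots,uz_r-\ell_r.$$
The Jacobian matrix of these elements with respect to the $y_l$ and $z_i$ is block triangular, with determinant $u^{r+1}G$. By Theorem \ref{LS}, we have $u^{r+1}G\,\overline T\subset T$.

An element $g\in R_k$ satisfies a homogeneous equation of integral dependence over $K[\ell_0,\dots,\ell_r]$. Hence $g/u^k$ is integral over $K[\ell_0/u,\dots,\ell_r/u]$, and it lies in $\overline T$. Therefore $Gg/u^{k-r-1}\in T$. For $s\ge1$, the coefficients of $u^{-s}$ in elements of $T$ lie in $Q^s$. So $Gg\in Q^{k-r-1}\subset Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $j=\deg G=c(m-1)$ and $J=j+r+2$. Since $m\le6r\sigma$, we have
\begin{equation}\label{Jbound}
J\le6cr\sigma+r+1\le8cr\sigma.
\end{equation}
Put
$$D=c\binom nr,\qquad p_k=\prod_{i=0}^r\frac{n-i}{k+n-i}.$$
Then
$$p_k\binom{k+r}{r}=D\,\frac{(k+1)\cdots(k+r)}{(k+c)(k+c+1)\cdots(k+c+r)}\le\frac{D}{k+c},$$
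and Lemma \ref{hilb} gives
\begin{equation}\label{pH}
p_kH(k)\le\frac{D\rho(k)}{k+c}\le\frac{Dd}{k+c}.
\end{equation}

Let $Q$ be generated by $r+1$ general linear forms and let $h(k)=\dim_K(R/Q)_k$. There is a degree from which $h$ vanishes for a general choice of $Q$. So only finitely many degrees matter, and we may apply Lemma \ref{scaled} in all of them, both to $R$ and to $R/(G)$.

For $k<J$ we use $h(k)\le p_kH(k)$. By \eqref{pH}, Lemma \ref{rank} and \eqref{Jbound},
\begin{equation}\label{head}
\sum_{k=1}^{J-1}h(k)\le D\sum_{k=1}^{\sigma}\frac{2d}{\sigma}+D\sum_{k=\sigma+1}^{J-1}\frac dk\le Dd\bigl(2+\log(8cr)\bigr).
\end{equation}

For $k\ge J$, Lemma \ref{kills} shows that $(R/Q)_k=\bigl(R/(Q+(G))\bigr)_k$. Since $R$ is a domain and $G\ne0$ in $R$, the Hilbert function of $R/(G)$ is $H(k)-H(k-j)$. Thus
$$h(k)\le p_k\bigl(H(k)-H(k-j)\bigr).$$
Summing up to a large $N$ and regrouping, we get
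$$\sum_{k=J}^Nh(k)\le\sum_{k=J}^{N-j}(p_k-p_{k+j})H(k)+\sum_{k=N-j+1}^Np_kH(k).$$
By \eqref{pH}, the last sum tends to zero as $N\to\infty$. Moreover,
$$\frac{p_{k+j}}{p_k}=\prod_{i=0}^r\Bigl(1-\frac{j}{k+j+c+i}\Bigr)\ge1-\frac{(r+1)j}{k+j+c}.$$
Together with \eqref{pH}, this gives
$$(p_k-p_{k+j})H(k)\le(r+1)Dd\,\Bigl(\frac1{k+c}-\frac1{k+j+c}\Bigr).$$
The sum over $k\ge J$ telescopes, and since $J\ge j$ we find
\begin{equation}\label{tail}
\sum_{k\ge J}h(k)\le(r+1)Dd\sum_{k=J}^{J+j-1}\frac1{k+c}\le(r+1)Dd.
\end{equation}

Finally, $h(0)=1\le Dd/4$ and $\log8<2.1$. Adding $h(0)$, \eqref{head} and \eqref{tail} gives $\dim_KR/Q\le Dd\,(r+6+\log(cr))$.
\end{proof}

\section{Betti numbers of projective varieties}\label{proj}
We now pass from lengths to Betti numbers, beginning with curves. For $r=1$, the constant in Theorem \ref{key} is $\gamma_n$.

\begin{proof}[Proof of Theorem \ref{main}]
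The rings $R$ and $R_\m$ have the same Betti numbers. So let $B$ be any quotient of $R_\m$ of positive depth. Choose general linear forms $\ell_0,\ell_1$. Then $\ell_0$ is a nonzerodivisor on $B$, and we use the notation \eqref{sections}.

The ring $B''$ is a quotient of $R/(\ell_0,\ell_1)$, so $\dim_KB''\le\gamma_nd$ by Theorem \ref{key}. The difference $\dim_KB''-\dim_KZ$ is the Euler characteristic of the Koszul complex of $\ell_1$ on $B'$. It equals the multiplicity of $\ell_1$ on $B'$ if $\dim B'=1$, and it is zero if $\dim B'=0$. Hence $\dim_KZ\le\gamma_nd$ as well. By \eqref{tor} and \eqref{koszul},
$$\b_i(B)\le\Bigl(\binom{n-1}{i}+\binom{n-1}{i-1}\Bigr)\gamma_nd=\binom ni\gamma_nd.\qedhere$$
\end{proof}

For the rest of the section, apart from Proposition \ref{sharpr}, assume $r\ge2$. We use the notation \eqref{sections} with $B=R$ and general $\ell_0,\ell_1$. By Lemmas \ref{scaled} and \ref{hilb},
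$$\dim_KB''_k\le d\binom{k+r}{r}\frac{n(n-1)}{(k+n)(k+n-1)}\le d\binom n2\binom{k+r-2}{r-2}.$$
Hence for any given $N$ we may assume that
\begin{equation}\label{sumB}
\sum_{k=0}^N\dim_KB''_k\le d\binom n2\binom{N+r-1}{r-1}.
\end{equation}

\begin{Proposition}\label{regbound}
If $r\ge2$, then
$$\b_i(R)\le\binom ni\binom n2\binom{\reg R+r}{r-1}\,d.$$
\end{Proposition}
\begin{proof}
Let $N=\reg R$. Then $\Tor^S_i(R,K)_{i+k}=0$ for $k>N$. By \eqref{tor} and the graded form of \eqref{koszul},
$$\b_i(R)\le\binom{n-1}{i}\sum_{k=0}^N\dim_KB''_k+\binom{n-1}{i-1}\sum_{k=0}^N\dim_KZ_k.$$
By \eqref{telescope}, each of the two sums is at most $\sum_{k=0}^{N+1}\dim_KB''_k$. Now apply \eqref{sumB}.
\end{proof}

For surfaces we can dispense with the regularity of $R$, because only that of $B''$ is needed.

\begin{Proposition}\label{surface}
If $r=2$, then $\b_i(R)\le\binom ni\binom n2(n-1)\,d^{\,2}$.
\end{Proposition}
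\begin{proof}
The forms in $I_d$ cut out $X$ as a set, as one sees by projecting $X$ onto hypersurfaces \cite{Mu}. They also generate the ideal sheaf of $X$ at its generic point. Indeed, the minimal polynomial of $y_l$ over $F$ is a form in $A[y_l]$ of degree at most $d$, and by separability its derivative with respect to $y_l$ is not in $I$.

Let $\Gamma$ be the section of $X$ by the general linear space $\PP^{n-2}=V(\ell_0,\ell_1)$. It consists of $d$ points, and by the previous paragraph $I_d$ generates its ideal sheaf in $\PP^{n-2}$. Choose $n-2$ general forms in $I_d$. They define a zero-dimensional complete intersection $Y\subset\PP^{n-2}$ containing $\Gamma$. The map $\bar S_k\to H^0(\O_Y(k))$ has kernel contained in $I\bar S$, and it is surjective for $k\ge(n-2)(d-1)$.

Put $N=(n-2)(d-1)+d$. For $k\ge N$, the space $I_d\bar S_{k-d}$ maps onto the space of sections of $\O_Y(k)$ that vanish on $\Gamma$. It follows that
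$$B''_k\cong H^0(\O_\Gamma(k))\quad\text{for }k\ge N.$$
So $H^0_\m(B'')$ and $H^1_\m(B'')$ vanish in degrees $k\ge N$, and $\reg B''\le N$.

Next we bound the length of $Z$. Let $\tilde B=B'/H^0_\m(B')$. The form $\ell_1$ is a nonzerodivisor on $\tilde B$. The ring $\tilde B/\ell_1\tilde B$ is a quotient of $B''$ by an ideal of finite length, so it agrees with $B''$ in degrees $k\ge N$. Hence, for every $N'\ge N$,
$$\dim_KB'_{N'+1}\ge\dim_K\tilde B_{N'+1}\ge\sum_{k=N}^{N'+1}\dim_KB''_k.$$
By \eqref{telescope}, we obtain $\dim_KZ\le\sum_{k<N}\dim_KB''_k$.

Now \eqref{tor}, \eqref{koszul} and \eqref{sumB} give
$$\b_i(R)\le\binom ni\sum_{k=0}^N\dim_KB''_k\le\binom ni\binom n2(N+1)\,d.$$
Since $n\ge3$, we have $N+1\le(n-1)d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
The cases $r=1$ and $r=2$ are Theorem \ref{main} and Proposition \ref{surface}. If $X$ is smooth and $K$ has characteristic zero, then $\reg I\le(r+1)(d-2)+2$ by Mumford's bound \cite[Theorem 3.12]{BM}. If $X$ is toric, then $\reg I\le(n+1)cd$ by a theorem of Sturmfels \cite[Section 4]{St}. In both cases Proposition \ref{regbound} completes the proof.
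\end{proof}

\begin{Proposition}\label{sharpr}
For all $r\ge1$ and $d\ge r+2$ there is a smooth toric variety of dimension $r$ and degree $d$ in $\PP^{2r+1}$ with $\b_1(R)\ge\binom{d-1}{r}$.
\end{Proposition}
\begin{proof}
Let $N=d-r$. Let $X$ be the divisor $s^Nz_0=t^Nz_1$ on the Segre variety $\PP^1\times\PP^r\subset\PP^{2r+1}$. It is a $\PP^{r-1}$-bundle over $\PP^1$, it is toric, and its degree is $N+r=d$.

The degree $k$ part of its ideal in the coordinate ring of the Segre variety is isomorphic to $H^0(\O(k-N,k-1))$. This space is zero for $k<N$, and it has dimension $\binom{N-1+r}{r}$ for $k=N$. So the ideal of $X$ has at least $\binom{d-1}{r}$ minimal generators.
\end{proof}

\section{Betti numbers of affine monomial curves}\label{affine}
Let $\a=(a_0<\dots<a_n)$ have width $w$, and write $K[\a]=S/I(\a)$. As in \cite{V}, let $J(\a)$ be the ideal generated by the elements of $I(\a)$ that are homogeneous in the standard grading. It is the ideal of the projective monomial curve with exponents $0,a_1-a_0,\dots,w$. The degree of this curve is $w/g$, where $g$ is the greatest common divisor of the exponents. In particular, $J(\a+j)=J(\a)$ for all $j$.

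\begin{proof}[Proof of Theorem \ref{width}]
Let $R=S/J(\a)$. The localization of $K[\a]$ at $\m$ is a one-dimensional domain and a quotient of $R_\m$. So Theorem \ref{main} gives $\b_i(K[\a])\le\binom ni\gamma_nw/g$.
\end{proof}

\begin{Remark}
The bound holds for every member of a shifted family, including those that come before the periodic range. For $1\le i\le n\le w$ we have
$$i\binom{w+1}{i+1}\ge\frac w2\binom wi\ge\frac{w^2}{2n}\binom ni.$$
So Theorem \ref{width} is stronger than the bounds for $K[\a]$ conjectured in \cite{HS} and \cite{CMS} as soon as $w>2n\gamma_n$.
\end{Remark}

We finish by showing that Theorems \ref{main} and \ref{width} give the correct order of growth in every homological degree. The next lemma is the part of the separation of Betti tables in \cite{V} that we need.

\begin{Lemma}\label{separation}
For $j\gg0$ and all $i$, we have $\b_i(K[\a+j])\ge\b_i(S/J(\a))$.
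\end{Lemma}
\begin{proof}
Let $M$ bound the standard degrees of all minimal syzygies of $S/J(\a)$, and assume $a_0+j>Mw$. Let $\Sigma$ be the semigroup generated by the vectors $(1,a_i-a_0)$, so that $S/J(\a)=K[\Sigma]$. Send $(l,s)\in\Sigma$ to $l(a_0+j)+s$, an element of the semigroup generated by $\a+j$.

Suppose that $(l,s)$ and $(l',s')$ have the same image and $l\le M$. We have $0\le s\le lw$ and $0\le s'\le l'w$. If $l'>l$, then $s\ge a_0+j>Mw$. If $l'<l$, then $s'\ge a_0+j>Mw$. Both are impossible, so $(l,s)=(l',s')$.

Thus the elements of $\Sigma$ with $l\le M$ have distinct images, and each has the same factorizations as its image. They therefore have the same squarefree divisor complexes as their images. These complexes compute the multigraded Betti numbers \cite[Proposition 1.1]{BH2}, and the inequality follows.
\end{proof}

\begin{Proposition}\label{sharp}
Let $n\ge3$, $N\ge4$ and $d=2^{n-3}N$. There is a nondegenerate monomial curve of degree $d$ in $\PP^n$ with
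$$\b_i\ge\binom{n-1}{i-1}(N-3)\quad\text{for }1\le i\le n.$$
There is also an affine monomial curve of width $d$ in $\AA^{n+1}$ satisfying the same inequalities.
\end{Proposition}
\begin{proof}
For $n=3$, take the exponents $E=\{0,1,N-1,N\}$, as in Example \ref{Ex1}. This curve has type $(1,N-1)$ on the quadric $x_0x_3=x_1x_2$. Up to a shift, its ideal modulo the quadric is the $(N-2)$nd symmetric power of the cokernel of a generic $2\times2$ matrix. That module has a linear resolution with ranks $N-1$, $2N-4$, $N-3$; see \cite[Section A2.6]{E}. Adding the quadric gives
$$\sum_i\b_it^i=1+Nt+(2N-4)t^2+(N-3)t^3.$$
Coefficient by coefficient, this is at least $(N-3)\,t(1+t)^2$.

To pass from $n$ to $n+1$, replace $E$ by $\{2e:e\in E\}\cup\{1\}$. This set again contains $0$ and $1$, and the degree doubles. If $R$ is the old coordinate ring, then the new one is $R[y]/(y^2-x_0x_1)$, where $x_0$ and $x_1$ correspond to the old exponents $0$ and $1$. Indeed, the monomials of even and of odd exponent span $R$ and $Ry$, respectively. So the polynomial $\sum_i\b_it^i$ is multiplied by $1+t$.

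After $n-3$ steps the polynomial is at least $(N-3)\,t(1+t)^{n-1}$, which proves the first statement. The second follows by adding a large integer to all the exponents and applying Lemma \ref{separation}.
\end{proof}

\end{document}
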